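\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{a4wide}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\Cyc}{\mathscr C}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Ex}[subsection]{Example}
\numberwithin{equation}{section}

\title[Base manifolds for Lagrangian families]{Base manifolds for Lagrangian families on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
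Let $Z$ be any Lagrangian submanifold of a compact hyperk\"ahler manifold, and let $B$ be the component of the cycle space containing $Z$. We prove that if $B$ is smooth, then a finite \'etale cover of $B$ is a product of a complex torus and projective spaces. The theorem of Hwang and Greb--Lehn is the case where $Z$ is a fibre of a Lagrangian fibration.
\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian submanifold $Z$ of a hyperk\"ahler manifold $X$ moves in a family of dimension $q=h^{1,0}(Z)$. Adding the limit cycles gives a compact variety $B$, and one would like to know which varieties arise in this way. If $Z$ is a fibre of a Lagrangian fibration, then $B$ is the base, which was long conjectured to be a projective space. For smooth $B$ this was proved by Hwang \cite{Hwang} when $X$ is projective, and by Greb and Lehn \cite{GL} in general. A recent preprint of OpenAI \cite{OpenAI} removes the smoothness assumption; see \cite{Liu,Xu} for a shorter proof.

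In all these results the deformations of $Z$ are disjoint tori that fill out $X$. For arbitrary $Z$, Donagi--Markman \cite{DM} and Hitchin \cite{Hitchin} described the local geometry of $B$. Here we determine its global geometry, with no assumption on $Z$.

\begin{Thm}\label{thm main}
Let $X$ be a hyperk\"ahler manifold, let $Z\subset X$ be a compact connected Lagrangian submanifold, and let $B$ be the irreducible component of the Barlet space containing $Z$. If $B$ is smooth, then it has a finite \'etale cover
\[
T\times\P^{n_1}\times\dots\times\P^{n_r}\longrightarrow B,
\]
where $r\ge0$ and $T$ is a compact complex torus, possibly a point. If moreover the variation of Hodge structure $H^1(Z_b,\R)$ is irreducible and not isotrivial, then $B\cong\P^q$.
\end{Thm}

This contains the main theorem of \cite{GL}, see Corollary~\ref{cor fibration}. Two things change once we leave the case of fibrations. The torus factor does occur (Example~\ref{ex torus}), and smoothness can no longer be dropped: $B$ can be a Kummer quartic (Example~\ref{ex singular}).

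We prove a more general statement, which allows immersed Lagrangians in any K\"ahler symplectic manifold. It also applies to Hilbert schemes (Corollary~\ref{cor douady}). The terms are explained in Definition~\ref{def family}.

\begin{Thm}\label{thm family}
Let $\nu\colon B\to\Cyc(X)$ be a complete Lagrangian family which is unramified in codimension one. If $B$ is smooth, then the conclusions of Theorem~\ref{thm main} hold for $B$.
\end{Thm}

The ramification hypothesis is necessary (Example~\ref{ex cusp}). We do not classify singular bases, and obtain only the following for them. It applies in particular to a normal component of the Barlet space containing a Lagrangian submanifold.

\begin{Thm}\label{thm normal}
Let $\nu\colon B\to\Cyc(X)$ be a complete Lagrangian family which is unramified in codimension one. If $H^1(Z_b,\R)$ has no non-zero isotrivial subvariation, then $B$ is rationally connected.
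\end{Thm}

The known proofs for fibrations start from Matsushita's theorem that the base is Fano of Picard number one, which fails here. We use instead a comparison of the special K\"ahler metric on $B$ with the K\"ahler current of Barlet and Varouchas. Minimal rational curves then split the metric on a branched cover of $B$. The main step is to show that the splitting is in fact unbranched (Lemma~\ref{lem descent}). The idea of restricting the special K\"ahler structure to minimal rational curves, and of splitting it over their universal family, is due to Bakker--Schnell \cite{BS} and Li--Tosatti \cite{LT}, who used it to reprove Hwang's theorem. The identification of the leaves follows the pattern of \cite{Araujo}. The same list of manifolds appears, for a different reason, in the work of Demailly--Hwang--Peternell \cite{DHP} on images of tori.

\section{Preliminaries}

\begin{Def}\label{def family}
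Throughout, $X$ is a K\"ahler manifold of dimension $2n$, not necessarily compact, with a closed non-degenerate holomorphic $2$-form $\sigma$. It is \emph{hyperk\"ahler} if it is compact and simply connected, and $\sigma$ spans $H^0(X,\Omega^2_X)$. We write $\Cyc(X)$ for the (reduced) Barlet space of compact $n$-cycles.

A \emph{Lagrangian family} is a holomorphic map $\nu\colon B\to\Cyc(X)$ from a connected normal compact complex space with the following property. Over a smooth dense Zariski open set $B^\circ$ there are a proper submersion $p\colon\mathscr Z\to B^\circ$ and a holomorphic map $e\colon\mathscr Z\to X$ which restricts to a Lagrangian immersion on each fibre $Z_b$, with $\nu(b)=e_*[Z_b]$. The family is \emph{complete} if the Kodaira--Spencer map $T_bB\to H^0(Z_b,N_{Z_b/X})$ is bijective for all $b\in B^\circ$. It is \emph{unramified in codimension one} if $\nu$ is an immersion outside an analytic subset of codimension at least two.

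A variation of Hodge structure is \emph{isotrivial} if its Hodge filtration is flat.
\end{Def}

We need the following known facts about cycles.

\begin{Prop}\label{prop cycles}
\leavevmode
\begin{enumerate}
\item If $X$ is compact and $Z$ is a compact Lagrangian submanifold, then $\Cyc(X)$ is smooth at $Z$ with tangent space $H^0(Z,N_{Z/X})$, and the component through $Z$ is compact.
\item Let $\kappa$ be a K\"ahler form on $X$. The support of any compact $n$-cycle has a neighbourhood $W$ on which $\kappa^{n+1}=\ddb\chi$ for a smooth real form $\chi$. The function $Y\mapsto\int_Y\chi$ is continuous and strictly plurisubharmonic (psh) on $\Cyc(W)$.
\item Through any point $x$ of a cycle $Y_0$ there is a small $n$-dimensional polydisc $\Delta\subset X$ meeting each nearby cycle $Y$ in the same number $k\ge1$ of points, counted with multiplicity. For $g\in\sO(\Delta)$, the \emph{trace} $Y\mapsto\sum_{y\in Y\cap\Delta}g(y)$ is holomorphic.
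\item The fibres of a proper equidimensional surjection from an irreducible space to a normal space, taken with suitable multiplicities, form a holomorphic family of cycles.
\end{enumerate}
\end{Prop}

\begin{proof}
Near a submanifold the Barlet space agrees with the reduced Douady space, so (1) follows from \cite{Ran,Voisin} and \cite{Fujiki}. For (2) see \cite{Varouchas} and \cite{Barlet78}, and for (3) and (4) see \cite{Barlet75}.
\end{proof}

We also use three results on compact K\"ahler manifolds $Y$.

\begin{Prop}\label{prop known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{Ou}; \cite{BDPP} in the projective case.)} If $Y$ is not uniruled, then $K_Y$ has a singular Hermitian metric with semipositive curvature current.
\item \textup{(\cite[Cor.~0.4]{CMS}.)} If $Y$ is projective and uniruled of dimension $m$, and $-K_Y\cdot C\ge m+1$ for every rational curve $C$ through a general point, then $Y\cong\P^m$.
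\item \textup{(\cite{Pereira}.)} If one leaf of a regular holomorphic foliation on $Y$ is compact with finite holonomy, then so are all leaves.
\end{enumerate}
\end{Prop}

On a normal space, a psh function extends across a nowhere dense analytic set if it is locally bounded above, or if that set has codimension at least two \cite{GR}. On a manifold, a locally $L^2$ holomorphic function extends across such a set. We use these facts without further comment.

\begin{Def}[\cite{Freed}]
A \emph{special K\"ahler structure} on a complex manifold $(M,J)$ consists of a K\"ahler form $\omega$ and a flat torsion-free connection $\nabla$ on $T_\R M$ with $\nabla\omega=0$ and $d^\nabla J=0$. A complex subbundle of $T_M$, or of a pullback of $T_M$, is \emph{parallel} if $\nabla$ preserves the underlying real subbundle.
\end{Def}

Write $\V=(T_\R M,\nabla)$ and $\V_\C=F\oplus\bar F$ with $F=T^{1,0}M$. Then $\V$ is a polarised real variation of Hodge structure of weight one. The projection $\xi\colon T_\R M\to F$ is a closed holomorphic $1$-form with values in $\V_\C$. Conversely, take such a variation together with a closed holomorphic form $\xi$ inducing an isomorphism $T_M\to F$. Identifying $T_\R M$ with $\V$ by $\xi+\bar\xi$ gives a special K\"ahler structure, whose metric is the Hodge metric.

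For a $(1,0)$-covector $\alpha$, let $\alpha^\sharp\in\bar F$ be its dual under $\omega$. Norms without a subscript refer to $\omega$.

\begin{Lem}\label{lem special}
Let $M$ be special K\"ahler.
\begin{enumerate}
\item Let $u$ be a holomorphic map from a disc with coordinate $t$ to $M$, and let $\alpha$ be a smooth section of $u^*\Omega^1_M$. Then $\nabla_t\alpha^\sharp\in\bar F$. The section $\alpha$ is holomorphic if and only if $\nabla_{\bar t}\alpha^\sharp\in F$, and in that case
\begin{equation}\label{eq bochner}
\partial_t\partial_{\bar t}|\alpha^\sharp|^2=|\nabla_t\alpha^\sharp|^2+|\nabla_{\bar t}\alpha^\sharp|^2 .
\end{equation}
In particular, $\alpha^\sharp$ is flat if and only if $\alpha$ is holomorphic of constant length.
\item The function $\log|s|$ is psh for every holomorphic $k$-form $s$. If the induced metric on the determinant of a holomorphic subbundle $E\subset\Omega^1_M$ is flat, then $E$ is flat and $E^\sharp\oplus\overline{E^\sharp}$ is an isotrivial subvariation of $\V$.
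\item If $\sT\subset T_M$ is parallel, then so is $\sT^\perp$. Both are holomorphic foliations, and they locally decompose $M$ as a product of special K\"ahler manifolds.
\end{enumerate}
\end{Lem}

\begin{proof}
The first two assertions of (1) hold because $F$ is a holomorphic Lagrangian subbundle of $\V_\C$. Let $H$ be the flat Hermitian form defined by $\omega$ which is positive on $\bar F$ and negative on $F$. Put $a=\alpha^\sharp$. Differentiating $H(a,\nabla_{\bar t}a)=0$ and using flatness gives
\[
\partial_t\partial_{\bar t}H(a,a)=H(\nabla_ta,\nabla_ta)-H(\nabla_{\bar t}a,\nabla_{\bar t}a),
\]
which is \eqref{eq bochner}.

By \eqref{eq bochner}, $\Omega^1_M$ is Griffiths seminegative, hence so are its exterior powers and subbundles. A seminegative curvature form with zero trace vanishes. Thus $E$ as in (2) has local holomorphic frames of constant length, and (1) applies to them.

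In (3), $\sT^\perp$ is also the $\omega$-orthogonal of $\sT$, so it is parallel. The two components of $\xi$ are therefore closed and holomorphic, with kernels $\sT^\perp$ and $\sT$. In local product coordinates $(x,y)$ a primitive of $\xi$ thus has the form $(z'(x),z''(y))$. Its real part gives affine coordinates in which $\omega$ is constant and block diagonal.
\end{proof}

\section{Proof of Theorem \ref{thm family}}\label{sec proof}

Let $\nu\colon B\to\Cyc(X)$ be a complete Lagrangian family, with $B$ only normal for the moment. Fix a K\"ahler form $\kappa$ on $X$. It polarises $\V=R^1p_*\R$. Contraction with $\sigma$ identifies $N_{Z_b/X}$ with $\Omega^1_{Z_b}$, so completeness gives an isomorphism $\xi\colon T_{B^\circ}\to F=p_*\Omega^1_{\mathscr Z/B^\circ}$. The pairing of $\xi$ with a flat family of loops in the fibres is the integral of the closed form $e^*\sigma$ along these loops. Hence $\xi$ is closed, and we obtain the special K\"ahler structure $(\omega,\nabla)$ of \cite{DM,Hitchin} on $B^\circ$.

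Locally on $B$, let $\psi$ be the pullback of the function in Proposition~\ref{prop cycles}(2). On $B^\circ$ we have $\ddb\psi=p_*e^*\kappa^{n+1}$. Regard $v\in T_bB$ as a normal field along $Z_b$. Up to constants depending only on $n$, its squared lengths with respect to $\ddb\psi$ and $\omega$ are
\[
\int_{Z_b}|v|_\kappa^2\,\kappa^n\qquad\text{and}\qquad\int_{Z_b}\bigl|(\iota_v\sigma)|_{Z_b}\bigr|_\kappa^2\,\kappa^n .
\]
The cycles of the family lie in a compact subset of $X$, over which the bundle of Lagrangian subspaces $\Lambda\subset T_xX$ is compact. So the isomorphisms $T_xX/\Lambda\to\Lambda^*$ given by $\sigma$ and their inverses are uniformly bounded. It follows that for some $c>0$
\begin{equation}\label{eq comparison}
c^{-1}\,\ddb\psi\le\omega\le c\,\ddb\psi\quad\text{on }B^\circ .
\end{equation}

From now on $B$ is smooth and $\nu$ is unramified in codimension one.

\begin{Lem}\label{lem potentials}
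The form $\omega$ has the following property.
\begin{itemize}
\item[$(*)$] Near every point of $B$ there is a continuous strictly psh function $\varphi$ with $\ddb\varphi=\omega$ on $B^\circ$.
\end{itemize}
\end{Lem}

\begin{proof}
By \eqref{eq comparison}, $\omega$ has locally finite mass. Its extension by zero is therefore a closed positive current $\ddb\varphi$, by the Skoda--El Mir theorem. Again by \eqref{eq comparison}, $c\psi=\varphi+\varphi'$ with $\varphi'$ psh. Both summands are upper semicontinuous and their sum is continuous, so $\varphi$ is continuous.

Let $\alpha$ be a local holomorphic $1$-form on $B$. Where $\nu$ is an immersion, $\psi$ is strictly psh, so $|\alpha|$ is locally bounded there. Since $|\alpha|^2$ is psh on $B^\circ$, it extends to a psh function first outside codimension two and then everywhere. Hence $|\alpha|$ is locally bounded everywhere. This says that $\omega$ dominates a Hermitian form on $B$.
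\end{proof}

The manifold $X$ plays no further role. We prove the following by induction on the dimension.

\begin{Prop}\label{prop uniformisation}
Let $B$ be a compact connected complex manifold with a special K\"ahler structure on a dense Zariski open set $B^\circ$ satisfying $(*)$. Then a finite \'etale cover of $B$ is a product of a torus and projective spaces, and the tangent bundles of the factors are parallel over $B^\circ$.
\end{Prop}

By $(*)$ and \cite[Thm.~1]{Varouchas}, $B$ is K\"ahler. Fix a K\"ahler form $\beta\le\omega$. The function $\tr_\beta\omega$ is integrable, and every covector satisfies
\begin{equation}\label{eq norms}
|\alpha|^2\le|\alpha|_\beta^2\le|\alpha|^2\,\tr_\beta\omega .
\end{equation}

\begin{Lem}\label{lem extension}
A parallel subbundle $\sT\subset T_{B^\circ}$ and its orthogonal complement extend to regular foliations on $B$ with $T_B=\sT\oplus\sT^\perp$.
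\end{Lem}

\begin{proof}
Let $P$ be the orthogonal projection onto $\sT$. If $\alpha$ is a local holomorphic $1$-form on $B$, then $|\alpha\circ P|$ is bounded. By \eqref{eq norms}, $\alpha\circ P$ is $L^2$, so it extends holomorphically. Thus $P$ extends to an idempotent endomorphism of $T_B$.
\end{proof}

\begin{Lem}\label{lem torus}
If no rational curve meets $B^\circ$, then a finite \'etale cover of $B$ is a torus.
\end{Lem}

\begin{proof}
Let $h$ be a metric on $K_B$ as in Proposition~\ref{prop known}(1), and let $s$ be a local generator of $K_B$. Both $\log|s|$ and $-\log|s|_h$ are psh, the first after extension from $B^\circ$. Their sum does not depend on $s$, so it is constant. Hence $\log|s|$ is pluriharmonic, and in particular locally bounded. As $\omega\ge\beta$, this gives $\omega\le C\beta$. By Lemma~\ref{lem special}(2), $\omega$ is flat on $B^\circ$.

Let $G$ be the Gram matrix of a local holomorphic frame of $\Omega_B^1$. Its inverse is bounded. Its entries are linear combinations of bounded psh functions, so their first derivatives are locally $L^2$. The matrix of the Chern connection is thus $L^2$, and it is holomorphic on $B^\circ$ by flatness. So the connection extends to a flat connection on $B$, and the metric extends with it. Bieberbach's theorem applies to the flat K\"ahler manifold $B$.
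\end{proof}

We may therefore assume that some rational curve meets $B^\circ$.

\begin{Lem}\label{lem free}
Let $u\colon\P^1\to B$ meet $B^\circ$. Then $u^*T_B$ is globally generated, and $\alpha^\sharp$ is flat over $u^{-1}(B^\circ)$ for every $\alpha\in H^0(\P^1,u^*\Omega^1_B)$.
\end{Lem}

\begin{proof}
The function $|\alpha|^2$ is bounded and subharmonic outside a finite set, hence constant. So $\alpha^\sharp$ is flat by Lemma~\ref{lem special}(1). In particular, no non-zero $\alpha$ vanishes at a point of $u^{-1}(B^\circ)$, so $u^*\Omega^1_B$ has no summand of positive degree.
\end{proof}

Let $d$ be the least $\beta$-degree of a non-constant map $\P^1\to B$ meeting $B^\circ$. It exists because curves of bounded degree lie in finitely many homology classes. Let $M$ be a connected component of the space of such maps of degree $d$. They are birational onto their images. By Lemma~\ref{lem free}, $M$ and $U=(M\times\P^1)/\PGL_2$ are manifolds, and the evaluation map $\epsilon\colon U\to B$ is a submersion.

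Moreover, $\epsilon$ is proper over $B^\circ$. Indeed, consider a limit stable map whose marked point is sent to $B^\circ$. A non-constant component through that point has degree at least $d$, so it is the only component. Put $U^\circ=\epsilon^{-1}(B^\circ)$. In the Stein factorisation $U^\circ\to B'^\circ\to B^\circ$ the second map is finite \'etale. It extends to a finite map $\pi\colon B'\to B$ with $B'$ normal, and $\epsilon$ lifts to $\epsilon'\colon U\to B'$.

Let $M_1\subset M$ be the dense Zariski open set where $h^0(u^*\Omega^1_B)$ is minimal, and let $U_1\subset U$ be the corresponding set. The spaces $H^0(u^*\Omega^1_B)$ span a subbundle $E\subset\epsilon^*\Omega^1_B$ on $U_1$. Its annihilator $T^+\subset\epsilon^*T_B$ restricts on each curve to the sum of the summands of $u^*T_B$ of positive degree. Let $m\geq 1$ be the rank of $T^+$.

\begin{Lem}\label{lem parallel}
There is a parallel subbundle $\sT\subset T_{B'^\circ}$ whose pullback to $U_1\cap U^\circ$ is $T^+$. For $b$ in a dense open subset of $B'^\circ$, the curves of the family through $b$ sweep out a compact irreducible subvariety $L_b\subset\epsilon'(U)$ of dimension $m$. It is tangent to $\sT$ and contains the leaf through $b$.
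\end{Lem}

\begin{proof}
Let $\Delta\subset M_1$ be a polydisc, let $w$ be one of its coordinates, and let $\alpha$ be a holomorphic section of the pullback of $\Omega^1_B$ to $\Delta\times\P^1$. Such sections generate $E$. By Lemma~\ref{lem free}, $\alpha^\sharp$ is flat along the curves. As $\nabla$ is flat, so are $\nabla_w\alpha^\sharp$ and $\overline{\nabla_{\bar w}\alpha^\sharp}$. By Lemma~\ref{lem special}(1), both lie in $\bar F$, and for each $u\in\Delta$ they define holomorphic sections of $u^*\Omega^1_B$ of constant length over $u^{-1}(B^\circ)$.

Since evaluation is a submersion, Fubini's theorem shows that $(\tr_\beta\omega)\circ u$ is integrable on $\P^1$ for almost all $u$. For these $u$ the two sections extend to $\P^1$ by \eqref{eq norms}, so they take values in $E$. By continuity they do so for all $u$. Thus $\nabla$ preserves $E^\sharp\oplus\overline{E^\sharp}$, and $T^+$ is parallel.

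As $\pi_1(U_1\cap U^\circ)\to\pi_1(U^\circ)$ is onto, $T^+$ extends to a parallel subbundle on $U^\circ$. It is constant along the connected fibres of $U^\circ\to B'^\circ$, and so descends to the required $\sT$.

Let $b\in\epsilon'(U_1\cap U^\circ)$. The curves through $b$ are parametrised by the compact connected manifold $\epsilon'^{-1}(b)$, so $L_b$ is compact and irreducible. Normalise the maps so that $0$ goes to $b$. The tangent space of $L_b$ at a general point $u(t)$ is
\[
\{s(t)\mid s\in H^0(u^*T_B),\ s(0)=0\}=T^+_t .
\]
Hence every local branch of $L_b\cap B'^\circ$ is a plaque of $\sT$, and this closed set is a union of leaves.
\end{proof}

\begin{Lem}\label{lem descent}
The subbundle $\sT$ descends to the preimage of $B^\circ$ in a finite \'etale cover of $B$ dominated by $B'$.
\end{Lem}

\begin{proof}
Let $x$ be a general point of a ramification divisor of $\pi$. In suitable coordinates near $x$ we have $\pi(s,y)=(s^k,y)$ with $k\ge2$, and $B'^\circ=\{s\ne0\}$. Put $g(s,y)=(e^{2\pi i/k}s,y)$. We claim that $g_*\sT=\sT$.

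Let $\lambda$ be the trace of $\pi^*\omega$ with respect to the Euclidean form in $(s,y)$. It is locally integrable, since $\pi^*\omega$ has the psh potential $\varphi\circ\pi$. Let $P$ be the orthogonal projection onto $\sT$. The forms $d(s^k)\circ P$ and $dy_l\circ P$ have bounded length, so they extend holomorphically as in Lemma~\ref{lem extension}. Thus $P$ is meromorphic. Since $x$ is general, $\sT$ extends to a regular foliation near $x$.

This foliation is tangent to $\{s=0\}$. Otherwise the leaves through a non-empty open set would have points of $\{s=0\}$ in their closures. By Lemma~\ref{lem parallel}, some such point would lie in $\epsilon'(U)$. That is impossible, because $\pi\circ\epsilon'$ is a submersion and $d\pi$ is not surjective along $\{s=0\}$.

So $\sT$ has a holomorphic frame
\[
v_j=\sum_l a_{jl}(s,y)\,\partial_{y_l}+b_j(s,y)\,s\partial_s,\qquad 1\le j\le m,
\]
where $(a_{jl})$ has rank $m$ at $x$. For $\gamma\in\C^m$ put $v=\sum\gamma_jv_j$. Since $\omega\ge\beta$, we have $|v|\ge C^{-1}|\gamma|$ near $x$. On the other hand, $v-g_*v$ vanishes along $\{s=0\}$, so
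\[
|v-g_*v|^2\le C|\gamma|^2|s|^2\lambda .
\]
Let $P'$ be the orthogonal projection onto $g_*\sT$. The two estimates bound the Hilbert--Schmidt norm of $(1-P')P$:
\[
\tr\bigl((1-P')P\bigr)=\|(1-P')P\|^2\le C'|s|^2\lambda .
\]
The left side is constant, because $P$ and $P'$ are flat. Now $\lambda$ is integrable and $|s|^{-2}$ is not, so the constant is zero. This proves the claim.

For $b\in B^\circ$, the group $\pi_1(B^\circ,b)$ permutes the finitely many subspaces $\pi_*\sT_{b'}\subset T_bB$ with $b'\in\pi^{-1}(b)$. By the claim, the small loops around the divisorial components of $B\setminus B^\circ$ act trivially. These loops normally generate the kernel of $\pi_1(B^\circ)\to\pi_1(B)$. So the action factors through $\pi_1(B)$ and defines the required cover.
\end{proof}

We replace $B$ by this cover and $L_b$ by its image. By Lemma~\ref{lem extension} we now have two complementary regular foliations $\sT$ and $\sT^\perp$ on $B$.

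\begin{Lem}\label{lem bundle}
The leaves of $\sT$ are isomorphic to $\P^m$, and they are the fibres of a submersion $B\to Y$ onto a compact complex manifold.
\end{Lem}

\begin{proof}
The variety $L=L_b$ is tangent to $\sT$ and has dimension $m$, so it is a compact leaf. It is a rationally connected K\"ahler manifold, hence projective. It is covered by a compact family of irreducible rational curves through one point, so it has Picard number one \cite[II.4.21]{Kollar}. For a general member $u$ of this family, $u^*T_L=T^+$ is ample of rank $m$ and receives a non-zero map from $\sO(2)$. Its degree is therefore at least $m+1$. By the minimality of $d$, every rational curve in $L$ meeting $B^\circ$ has anticanonical degree at least $m+1$. Proposition~\ref{prop known}(2) gives $L\cong\P^m$.

By Proposition~\ref{prop known}(3), all leaves are compact with finite holonomy. By Reeb stability, each leaf has all nearby leaves as finite \'etale covers, and among these is some $L_b$. As $\chi(\sO_{\P^m})=1$, that cover is trivial. So all leaves are isomorphic to $\P^m$ and have trivial holonomy, and Reeb stability gives the submersion.
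\end{proof}

The foliation $\sT^\perp$ is a flat connection on $B\to Y$. It gives holomorphic trivialisations $\P^m\times\Delta$ over small balls $\Delta\subset Y$, and a monodromy group $\Gamma\subset\PGL_{m+1}(\C)$. Let $Y^\circ$ be the image of $B^\circ$, and let $W\subset\P^m$ be the set of points whose $\sT^\perp$-leaf meets $B^\circ$. Both sets are dense and Zariski open.

The slices of $\P^m\times\Delta$ meet $B^\circ$ in connected sets. By Lemma~\ref{lem special}(3), the special K\"ahler structure is therefore the product of one on $Y^\circ$ and a $\Gamma$-invariant one on $W$. Restricting potentials to slices shows that both satisfy $(*)$.

\begin{Lem}\label{lem finite}
The group $\Gamma$ is finite.
\end{Lem}

\begin{proof}
Write $(\omega,\nabla)$ for the structure on $W$. The measure $\omega^m$ is $\Gamma$-invariant and absolutely continuous, and it is finite because the potentials are bounded. Hence $\Gamma$ has compact closure. Otherwise a sequence in $\Gamma$ would converge, after scaling, to a non-zero singular matrix, and the measure would be concentrated on the image of that matrix.

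Suppose that $\Gamma$ is infinite. Then its closure contains a circle, which preserves $W$, $\omega$ and $\nabla$. The complexification $\C^*$ of this circle preserves $W$, since $\P^m\setminus W$ is algebraic. Let $v$ be the holomorphic vector field such that $w=v+\bar v$ generates the circle. As $w$ is an affine vector field, $A=\nabla w$ is flat. We have $[w,v]=0$ and $\nabla_{\bar v}v=0$, so $\nabla_vv=\nabla_wv=Av$.

Take a non-constant orbit $\tau\mapsto x(\tau)\in W$ of $v$, with $\tau\in\C$. In a flat trivialisation along it,
\[
v(x(\tau))=e^{\tau A}\,v(x(0)).
\]
Since $\omega$ is flat, $h(r)=|v(x(ir))|^2$ is a positive exponential polynomial in $r\in\R$. The orbit map $\C^*\to W$ extends to a map $\P^1\to\P^m$, so it has finite area by $(*)$. This area is a positive multiple of $\int_\R h$. But an integrable exponential polynomial is zero, because its Fourier transform is continuous and has finite support. This is a contradiction.
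\end{proof}

After a finite \'etale base change we thus have $B=\P^m\times Y$, and the induction hypothesis applies to $Y$. This proves Proposition~\ref{prop uniformisation}, and with it the first assertion of Theorem~\ref{thm family}.

Finally, suppose that $\V$ is irreducible and not isotrivial. On the cover, a holomorphic $1$-form pulled back from $T$ has bounded psh length, which is then constant. By Lemma~\ref{lem special}(1) these forms define an isotrivial subvariation. The sum of its images over all sheets is an isotrivial subvariation of $\V$. Hence $T$ is a point. The cover then has $\chi(\sO)=1$, so it is trivial. Each factor gives a subvariation of $\V$, so there is only one factor. \qed

\section{Proofs of Theorems \ref{thm main} and \ref{thm normal}}

\begin{proof}[Proof of Theorem~\ref{thm main}]
A dense Zariski open subset of $B$ parametrises submanifolds $Z_b$. The class of $\sigma$ vanishes on them, as it does on $Z$. Since they are compact K\"ahler manifolds, they are Lagrangian. By Proposition~\ref{prop cycles}(1), the inclusion $B\subset\Cyc(X)$ is a complete Lagrangian family, and Theorem~\ref{thm family} applies.
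\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm normal}]
The space $B$ is generically finite over a compact subvariety of $\Cyc(X)$, so it is bimeromorphic to a K\"ahler manifold \cite{Varouchas}. Let $g\colon B\dashrightarrow Y$ be its rational quotient, with $Y$ a compact K\"ahler manifold. Suppose that $\dim Y>0$. Then $Y$ is not uniruled \cite{Campana,GHS}, so $K_Y$ has a metric $h$ as in Proposition~\ref{prop known}(1).

Outside codimension two, $B$ is smooth, $g$ is holomorphic and $\nu$ is an immersion. On this set, holomorphic forms have locally bounded length by \eqref{eq comparison}. So for a local generator $s$ of $K_Y$, both $\log|g^*s|$ and $-\log|s|_h\circ g$ are psh there. Their sum is independent of $s$ and extends to a psh function on $B$, which is constant. Thus $\log|g^*s|$ is pluriharmonic. By Lemma~\ref{lem special}(2), $g^*\Omega^1_Y$ defines a non-zero isotrivial subvariation on a dense Zariski open subset of $B^\circ$. It extends to $B^\circ$, contrary to the hypothesis.
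\end{proof}

\begin{Cor}[\cite{Hwang,GL}]\label{cor fibration}
Let $X$ be hyperk\"ahler, and let $f\colon X\to B$ be a surjective holomorphic map with connected fibres onto a manifold with $0<\dim B<2n$. Then $B\cong\P^n$.
\end{Cor}

\begin{proof}
By Matsushita's theorem, in the form given in \cite[Prop.~2.2]{GL}, any such map has an $n$-dimensional base, and all components of its fibres are Lagrangian. Proposition~\ref{prop cycles}(4) gives an injective map $\nu\colon B\to\Cyc(X)$. For a local function $g$ on $B$, the trace of $f^*g$ pulls back to $kg$ under $\nu$. So $\nu$ is an embedding. Its image is the component through a smooth fibre, whose normal bundle is trivial of rank $n$.

Since $X$ is simply connected, so is $B$. By Theorem~\ref{thm main}, $B$ is a product of projective spaces. Applying Matsushita's theorem to the map from $X$ to one factor shows that this factor has dimension $n$.
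\end{proof}

\begin{Cor}\label{cor douady}
Theorem~\ref{thm main} also holds for the component $B$ of the reduced Douady space containing $Z$, provided that the subspaces $Z_b$ are reduced for $b$ outside a subset of codimension two.
\end{Cor}

\begin{proof}
The component is compact \cite{Fujiki}, and the cycle map $\nu$ is a complete Lagrangian family. Suppose that $Z_b$ is reduced. A non-zero $v\in T_bB$ is a non-zero section of the torsion-free sheaf $\mathscr Hom(I_{Z_b},\sO_{Z_b})$. Hence it is non-zero at some smooth point $x\in Z_b$. Take a polydisc transverse to $Z_b$ at $x$. The traces of its coordinates have derivative $v(x)$ in the direction $v$. So $\nu$ is an immersion at $b$, and Theorem~\ref{thm family} applies.
\end{proof}

\section{Examples}

Every product $T\times\prod\P^{n_i}$ occurs in Theorem~\ref{thm family}: take the product of the Lagrangian fibration $T\times T\to T$ with linear systems of curves of genus $n_i$ on K3 surfaces. In the following examples $X$ is hyperk\"ahler. In the first two, $A$ is the Jacobian of a general curve $\Theta\subset A$ of genus two.

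\begin{Ex}[The torus factor]\label{ex torus}
Let $X$ be the generalised Kummer fourfold of $A$. The pairs $(a,D)\in A\times\Theta^{(3)}$ with $3a+\sum D=0$ form a $\P^1$-bundle $Q\to A$. The map $(a,D)\mapsto D+a$ embeds $Q$ in $X$. It is injective because distinct translates of $\Theta$ meet in a scheme of length two. It is immersive because no non-zero section of $N_{\Theta/A}=K_\Theta$ vanishes on $D$.

The preimage $Z\subset Q$ of $\Theta$ is a ruled surface, hence Lagrangian, and $q=2$. Translating $\Theta$ embeds $A$ in $\Cyc(X)$. So $B\cong A$.
\end{Ex}

\begin{Ex}[Smoothness cannot be dropped]\label{ex singular}
Let $X$ be O'Grady's sixfold, in the model with a Lagrangian fibration $f\colon X\to|2\Theta|=\P^3$; see \cite{Rapagnetta,MRS}. The exceptional divisor $\Sigma$ of O'Grady's resolution maps onto the Kummer quartic $A/{\pm1}\subset\P^3$ of reducible curves. A general fibre $Z$ of $\Sigma\to A/{\pm1}$ is a $\P^1$-bundle over an abelian surface. It is Lagrangian, being a component of a fibre of $f$, and $q=2$.

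All fibres of $\Sigma\to A/{\pm1}$ have dimension three, so they define a map $A/{\pm1}\to\Cyc(X)$. It is an embedding by the trace argument of Corollary~\ref{cor fibration}. Hence $B\cong A/{\pm1}$, which is normal and has sixteen nodes. As $B$ is not uniruled, the hypothesis on subvariations in Theorem~\ref{thm normal} is needed as well.
\end{Ex}

\begin{Ex}[Ramification]\label{ex cusp}
Let $X\to\P^2$ be the double plane branched along a general sextic $C$. The preimage of a general tangent line of $C$ is an immersed elliptic curve. This gives a complete Lagrangian family $\nu\colon C\to\Cyc(X)$ with a smooth base of genus ten. The map $\nu$ is the normalisation of the dual curve of $C$, and it is ramified only at the flexes.
\end{Ex}

\end{document}
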